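\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rk}{\operatorname{rk}}

\title[A short proof of the Irmak--Paris theorem]{A short proof of the Irmak--Paris theorem on mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a compact, connected, non-orientable surface of genus at least $5$, with or without boundary. Irmak and Paris proved that every injective homomorphism from a finite index subgroup of the mapping class group $\MM(N)$ to $\MM(N)$ is the restriction of an inner automorphism. We give a short proof of this theorem. It treats all these surfaces at once, and it uses no rigidity theorem for a complex of curves.
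\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $N$ is a compact, connected, non-orientable surface of genus $\rho\ge5$ with $n\ge0$ boundary components. Its \emph{mapping class group} $\MM(N)$ consists of the isotopy classes of all self-homeomorphisms of $N$. Neither homeomorphisms nor isotopies are required to fix the boundary pointwise. We give a new proof of the following result.

\begin{thm}[Irmak--Paris \cite{IP1}]\label{main}
If $\GG$ has finite index in $\MM(N)$ and $\varphi:\GG\to\MM(N)$ is an injective homomorphism, then there is $f\in\MM(N)$ such that $\varphi(g)=fgf^{-1}$ for every $g\in\GG$.
\end{thm}

The orientable counterpart goes back to Ivanov \cite{Iva} for isomorphisms between finite index subgroups. For injective homomorphisms it is due to Irmak \cite{Irm}, Behrstock--Margalit \cite{BehMar} and Bell--Margalit \cite{BelMar}. As in \cite{IP1}, the theorem has the following consequence. The statement on automorphisms was first obtained for $\rho\ge7$ by Atalan--Szepietowski \cite{AtaSze}.

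\begin{corl}\label{comm}
Conjugation identifies $\MM(N)$ with its automorphism group and with its abstract commensurator.
\end{corl}

The original proof has three parts. First, $\varphi$ is shown to induce a map on a large family of two-sided curves. This map is then extended to all two-sided curves, by an analysis that depends on the topological type of the curves and on the parity of $\rho$. Finally, one applies the classification of super-injective maps of the two-sided curve complex, which is the subject of a separate paper \cite{IP2}.

We keep the idea of the first part and dispense with the other two. We view $N$ as a torus with $\rho-2$ crosscaps and $n$ holes placed in a row, and consider the \emph{star} $X$ formed by one longitude and the meridians between consecutive crosscaps or holes. The map induced by $\varphi$ is defined on a single orbit of curves. A count of Euler characteristics shows that it preserves intersection number one. It follows that, after a conjugation, $\varphi$ fixes the twists along $X$, up to powers. We then show that the mapping classes which preserve this normalization form the whole group. The only substantial inputs are Nielsen--Thurston theory and the standard generators of mapping class groups. We do not reprove the theorem of \cite{IP2}, since we use the homomorphism $\varphi$ throughout.

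Several ideas are borrowed. Passing from powers of twists to curves is Ivanov's method \cite{Iva}, and the arc argument in Proposition \ref{one}\,(2) is that of \cite[Lemma 1]{Iva}. Recognizing a twist in an intersection of abelian subgroups of maximal rank, as we do in Proposition \ref{twist}, is the idea of \cite[Proposition 3.3]{IP1}. A related count along nested subsurfaces appears in Bering--Conant--Gaster \cite{BCG}. Spreading rigidity from a finite set of curves by means of generators is a familiar device; see Aramayona--Leininger \cite{AraLei} and, for closed non-orientable surfaces, Hern\'andez Hern\'andez--Hidber \cite{HerHid}. None of the results of these papers is used below.

Section \ref{Sec2} contains the background material and the definition of $X$. The image of $X$ is determined in Section \ref{Sec3}. Theorem \ref{main} and Corollary \ref{comm} are proved in Section \ref{Sec4}.

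\section{Preliminaries}\label{Sec2}

\subsection{Curves, twists and reduction systems}

We write $S_{g,k}$ and $N_{g,k}$ for the orientable and non-orientable surfaces of genus $g$ with $k$ boundary circles. A \emph{curve} of a surface is the isotopy class of an embedded circle that bounds neither a disc nor a M\"obius band and is not parallel to the boundary. Two curves $a,b$ \emph{cross} if their geometric intersection number $i(a,b)$ is not zero. To put curves in minimal position we use geodesics for a fixed hyperbolic metric. Complements of subsurfaces are always closed up. There are two Dehn twists along a two-sided curve $a$, inverse to each other, and $t_a$ stands for either one.

Let $\NN$ be the set of two-sided curves of $N$ that meet some two-sided curve exactly once. A regular neighborhood of two such curves is a one-holed torus, and its complement is $N_{\rho-2,n+1}$. Hence $\MM(N)$ is transitive on these pairs of curves, and cutting $N$ along a curve of $\NN$ gives $N_{\rho-2,n+2}$.

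The next statement follows from the orientable case by lifting to the orientation double cover; see also Stukow \cite[Section 4]{Stu}.

\begin{prop}\label{multi}
Let $a_1,\dots,a_p$ be distinct disjoint two-sided curves of $N$, and let $g=t_{a_1}^{k_1}\cdots t_{a_p}^{k_p}$ with all $k_j\ne0$. Then $g$ determines the curves $a_j$ and the exponents of the chosen twists. It fixes a two-sided curve $x$ if and only if $x$ crosses no $a_j$. In particular, non-trivial powers of two twists commute if and only if their curves do not cross.
\end{prop}

We need the following facts on small surfaces; see \cite[Theorem 3.4]{Eps}, \cite[Corollary 4.6]{Kor}, \cite[Appendix]{Stu} and \cite[Section 3]{ParSze}.

\begin{lem}\label{small}
\begin{enumerate}
\item The mapping class group of a M\"obius band relative to its boundary is trivial.
\item The connected surfaces with boundary and with $\chi=-1$ are $S_{0,3}$, $N_{1,2}$, $N_{2,1}$ and $S_{1,1}$. The first two have finite mapping class groups and no two-sided curve. Every other surface with $\chi<0$ has a two-sided curve.
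\item The one-holed Klein bottle $N_{2,1}$ has exactly one two-sided curve $e$. Its mapping class group relative to the boundary is generated by $t_e$ and the transposition of its two crosscaps.
\end{enumerate}
\end{lem}

We also use the Alexander method \cite[Section 2.3]{FarMar}, whose proof does not involve orientability. Let $Y$ be a finite set of two-sided curves, no three of which cross pairwise. If $f\in\MM(N)$ fixes each curve of $Y$, then some representative of $f$ preserves each of them. Hence some power of $f$ is supported in the complement of a regular neighborhood of $Y$.

Finally we recall the theory of canonical reduction systems. It is due to Birman--Lubotzky--McCarthy \cite{BLM} for orientable surfaces, and to Wu \cite{Wu} and Kuno \cite[Sections 2 and 3]{Kun} for non-orientable ones.

\begin{thm}\label{red}
\begin{enumerate}
\item The kernel of the homomorphism obtained by cutting $N$ along a set of disjoint curves is generated by the twists along the two-sided ones.
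\item Each $g\in\MM(N)$ has a canonical, possibly empty, invariant set $\cS(g)$ of disjoint curves. Some power of $g$ is trivial or pseudo-Anosov on each component of $N$ cut along $\cS(g)$.
\item If $A$ is an abelian subgroup, then $\cS(A)=\bigcup_{g\in A}\cS(g)$ is an $A$-invariant set of disjoint curves. Some finite index subgroup of $A$ acts on each component of $N$ cut along $\cS(A)$ either trivially or through a cyclic group generated by a pseudo-Anosov element.
\end{enumerate}
\end{thm}

\subsection{Stars and generators}

Set $m=\rho+n-2=-\chi(N)$. In the torus $\T=(\R/m\Z)\times(\R/\Z)$ consider the points $p_j=(j,0)$, with indices modulo $m$. We identify $N$ with the surface obtained by blowing up $p_1,\dots,p_{\rho-2}$ into crosscaps and removing small open discs around the other $n$ points. The crosscap or hole at $p_j$ is called the $j$-th \emph{site}. We denote by $\mu_1,\dots,\mu_{\rho-2}$ the cores of the crosscaps and by $\Sigma$ their complement in $N$.

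A diffeomorphism of $\T$ that permutes the blown-up points and permutes the removed discs lifts to $N$. A smooth circle of $\T$ avoiding the removed discs lifts to a circle of $N$. The lift meets $\mu_j$ once if the circle passes through $p_j$, and it is two-sided if and only if this happens for an even number of indices $j$.

The \emph{star} of $N$ is $X=\{b,a_1,\dots,a_m\}\subset\NN$, with \emph{center} and \emph{leaves}
\[
b=(\R/m\Z)\times\{\tfrac12\},\qquad a_j=\{j+\tfrac12\}\times(\R/\Z).
\]
Thus the $j$-th site lies between $a_{j-1}$ and $a_j$. The complement of a regular neighborhood of $X$ consists of $\rho-2$ M\"obius bands and $n$ collars of $\partial N$. In particular every two-sided curve crosses some curve of $X$. The same construction gives a star, with this last property, in any non-orientable surface of genus at least $3$ with $\chi\le-2$.

\begin{lem}\label{stab}
An element $f\in\MM(N)$ that commutes with $t_x$ for all $x\in X$ is trivial.
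\end{lem}

\begin{proof}
Represent $f$ by a homeomorphism preserving each curve of $X$. It fixes the $m\ge3$ points where the leaves meet $b$, so it preserves the orientation of $b$. Since $f$ commutes with $t_b$, it also preserves each side of $b$, and therefore the orientation of each leaf. So we may assume that it is the identity on a regular neighborhood of $X$. The remaining M\"obius bands and collars support no non-trivial class.
\end{proof}

\begin{thm}\label{gen}
\begin{enumerate}
\item The twists along the curves of $X$ generate the pure mapping class group of the marked torus $(\T,\{p_1,\dots,p_m\})$.
\item View $N$ as a sphere with $n$ holes and $\rho$ crosscaps. Then $\MM(N)$ is generated by elements whose supports each meet at most four of these crosscaps.
\end{enumerate}
\end{thm}

Part (1) is the genus one case of Labru\`ere--Paris \cite[Corollary 2.11]{LabPar}. For $n=0$, Part (2) is the usual reduced form of the generating set of Chillingworth \cite{Chi}. The generators are the transpositions of two consecutive crosscaps, the twists along curves through two consecutive crosscaps, and one twist along a curve through four crosscaps \cite[Theorems 3.1 and 3.6]{ParSze}. For $n>0$, the Birman exact sequence shows that it suffices to add half twists exchanging two holes, and pushes of a hole along loops through at most one crosscap.

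\subsection{Filled subsurfaces}

Let $Y$ be a finite set of at least two two-sided curves whose union is connected. We denote by $F(Y)$ a regular neighborhood of this union, together with all complementary components that are discs. Since $F(Y)$ contains two crossing curves, $\chi(F(Y))\le-1$.

\begin{lem}\label{fill}
Let $u$ and $v$ be two-sided curves that cross each other and cross no curve of $Y$.
\begin{enumerate}
\item They lie in a component $W$ of $N\setminus F(Y)$ with $\chi(N)-\chi(F(Y))\le\chi(W)<0$.
\item If a two-sided curve $x$ crosses both $u$ and a curve of $Y$, then $\chi(F(Y\cup\{x\}))<\chi(F(Y))$.
\end{enumerate}
\end{lem}

\begin{proof}
No component of $N\setminus F(Y)$ is a disc, and an annulus or a M\"obius band cannot contain two crossing curves. This gives (1).

Each component of $F(Y\cup\{x\})\setminus F(Y)$ is adjacent to $F(Y)$ and is not a disc. If (2) fails, they are therefore all annuli or M\"obius bands. None of them is the whole of $W$, because $\chi(W)<0$. So those contained in $W$ are collars of boundary circles of $W$. Then $x$ can be isotoped off $W$, although it crosses $u$.
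\end{proof}

\section{Injective homomorphisms and stars}\label{Sec3}

By an \emph{embedding} we mean an injective homomorphism $\varphi:\GG\to\MM(N)$, where $\GG$ is any finite index subgroup of $\MM(N)$. In this section we fix an embedding.

\subsection{The induced map on twists}

\begin{prop}\label{twist}
Let $t$ be a twist along a curve $a\in\NN$. There is a unique twist $t'$, along a two-sided curve $a'$, such that $\varphi(t^k)=(t')^l$ for some $k,l>0$.
\end{prop}

\begin{proof}
A pants decomposition of $N$ with $s$ two-sided and $o$ one-sided curves has $m$ pairs of pants, so $2s+o+n=3m$. Thus a set of disjoint two-sided curves has at most $r=\lfloor(3m-n)/2\rfloor$ elements. Call it \emph{full} if it has $r$ elements. The complement of $a$ can be cut into pants using at most one one-sided curve, so $a$ belongs to a full set $\cA_1$. Any other curve $x$ of $\cA_1$ crosses a curve $z$ of the star of the complement of $a$, and then $x\notin t_z^j(\cA_1)$ for large $j$. Hence there are full sets $\cA_1,\dots,\cA_q$ whose intersection is $\{a\}$.

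Let $A_j$ be the intersection of $\GG$ with the group generated by the twists along $\cA_j$. By Proposition \ref{multi}, each $A_j$ is free abelian of rank $r$, and $\bigcap_jA_j=\langle t^k\rangle$ for some $k>0$. Put $g=\varphi(t^k)$.

Apply Theorem \ref{red} to $A=\varphi(A_j)$. Let $s$ be the number of two-sided curves in $\cS(A)$, let $Z$ be the group generated by their twists, and let $p$ be the number of pseudo-Anosov components. Each of these components contains a two-sided curve by Lemma \ref{small}, so
\[
r=\rk A\le\rk(A\cap Z)+p\le s+p\le r.
\]
Therefore $A\cap Z$ has finite index in $Z$. Moreover $s\ge1$, for otherwise the cut surface would be connected and we would have $r=p\le1$.

We claim that $\cS(g)$ contains a two-sided curve $a'$. If not, $N$ cut along $\cS(g)$ is connected, and $g$ is pseudo-Anosov on it because $g$ has infinite order. This is impossible, since a power of $g$ fixes the two-sided curves of $\cS(A)$.

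Now $a'\in\cS(\varphi(A_j))$ for all $j$. So a non-trivial power of $t_{a'}$ lies in $\bigcap_j\varphi(A_j)=\langle g\rangle$. This proves existence, and uniqueness follows from Proposition \ref{multi}.
\end{proof}

Clearly $(t^{-1})'=(t')^{-1}$, so $a'$ depends only on $a$. By Proposition \ref{multi} and the injectivity of $\varphi$, the map $a\mapsto a'$ is injective, and two curves of $\NN$ cross if and only if their images cross. Furthermore
\begin{equation}\label{equiv}
(gtg^{-1})'=\varphi(g)\,t'\,\varphi(g)^{-1}\quad\text{and}\quad g(a)'=\varphi(g)(a')\qquad\text{for all } g\in\GG.
\end{equation}
In particular $g$ fixes $a$ if and only if $\varphi(g)$ fixes $a'$. For $Y\subset\NN$ we write $Y'=\{y'\mid y\in Y\}$.

\subsection{Intersection number one}

\begin{prop}\label{one}
Let $u,v\in\NN$ with $i(u,v)=1$, and let $T$ be the one-holed torus that they fill.
\begin{enumerate}
\item There is a one-holed torus $T'\subset N$ that contains $x'$ for every curve $x$ of $T$.
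\item We have $i(u',v')=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The surface $N\setminus T$ has genus $\rho-2\ge3$ and Euler characteristic $1-m$, so it has a star with $m-1$ sites. Take $\partial T$ as the last site. Denote the center by $z$ and the leaves by $z_0,\dots,z_{m-2}$, so that the $j$-th site lies between $z_{j-1}$ and $z_j$ for $1\le j\le m-2$. Put $Y_j=\{z,z_0,\dots,z_j\}$. We claim that
\begin{equation}\label{drop}
\chi(F(Y_j'))<\chi(F(Y_{j-1}'))\qquad\text{for } 1\le j\le m-2.
\end{equation}

The torus $T$ and the $j$-th site lie in the same component of the complement of $Y_{j-1}$. Slide $u$ over this site, along an arc that misses $v$ and $Y_{j-1}$. The resulting curve $w$ meets $v$ once and misses $Y_{j-1}$. The curves $u,w$ cut off a copy of $S_{0,3}$ or $N_{1,2}$ containing the site, and so do $z_{j-1},z_j$. Neither piece contains a two-sided curve. So, if $w$ did not cross $z_j$, the two pieces could be made disjoint, which is impossible as they contain the same boundary circle or the same one-sided curve. Hence $w$ crosses $z_j$.

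It follows that $w'$ and $v'$ cross each other and cross no curve of $Y_{j-1}'$, while $z_j'$ crosses $w'$ and $z'$. Lemma \ref{fill}\,(2) gives \eqref{drop}.

Since $\chi(F(Y_0'))\le-1$, we obtain $\chi(F(Y_{m-2}'))\le1-m$. By Lemma \ref{fill}\,(1), the component $T'$ of $N\setminus F(Y_{m-2}')$ that contains $u'$ and $v'$ has $\chi(T')=-1$. It contains two crossing two-sided curves, so it is a one-holed torus by Lemma \ref{small}. Any curve $x$ of $T$ crosses $u$ or $v$, and crosses no curve of $Y_{m-2}$. Therefore $x'$ lies in $T'$.

(2) Since $N$ contains a copy of $S_{2,1}$, we can extend $u,v$ to a chain $c,u,v,d$ of distinct curves of $\NN$ in which only consecutive curves cross. The curve $d'$ crosses $v'$, does not cross $u'$, and differs from $u'$. So it is not contained in $T'$, and it contains an essential arc of $T'$ that misses $u'$. Likewise $c'$ contains an essential arc of $T'$ that misses $v'$. These two arcs are disjoint. An essential arc of a one-holed torus misses exactly one curve, so the arcs are not parallel. Hence they cut $T'$ into a disc, and the two curves $u',v'$ that they determine meet once.
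\end{proof}

When $i(u,v)=1$, we call two twists $t_u,t_v$ \emph{coherent} if both are right-handed for one orientation of the torus filled by $u$ and $v$. This is equivalent to $t_u(v)=t_v^{-1}(u)$.

\begin{lem}\label{farey}
Let $u,v\in\NN$ with $i(u,v)=1$. Then $t_u(v)'=t_u'(v')$ for either twist $t_u$. If $t_u,t_v$ are coherent, so are $t_u',t_v'$.
\end{lem}

\begin{proof}
Put $v_j=t_u^j(v)$. By Proposition \ref{one}, $v_j'$ lies in $T'$ and meets $u'$ once, so $v_j'=(t_u')^{q_j}(v')$ for a unique integer $q_j$. These integers are distinct, $q_0=0$, and $|q_{j+1}-q_j|=i(v_{j+1}',v_j')=1$. Thus either $q_j=j$ for all $j$, or $q_j=-j$ for all $j$. If $\varphi(t_u^k)=(t_u')^l$ with $k,l>0$, then $q_k=l$ by \eqref{equiv}. So $q_j=j$, which proves the first assertion. Applying it to both sides of $t_u(v)=t_v^{-1}(u)$ gives the second.
\end{proof}

\subsection{The image of the star}

\begin{prop}\label{star}
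There is $f\in\MM(N)$ such that $t_x'=ft_xf^{-1}$ for all $x\in X$.
\end{prop}

\begin{proof}
The curves $a_j'$ are distinct and disjoint, and each meets $b'$ once. So a regular neighborhood $U$ of $X'$ is a torus with $m$ holes, one between any two leaves that are consecutive along $b'$. No boundary circle of $U$ bounds a disc, since the leaves are distinct. As $\chi(U)=\chi(N)$, all components of $N\setminus U$ are annuli or M\"obius bands.

Let $\Gamma$ be the $m$-cycle whose vertices are the boundary circles of $U$ and whose edges are the leaves $a_j'$, each joining the circles on its two sides. Exactly $n$ vertices are parallel to $\partial N$. Call the other $\rho-2$ vertices \emph{inner}.

Let $U_j\subset U$ be a regular neighborhood of $X'\setminus\{a_j'\}$ such that $U\setminus U_j$ is a pair of pants. Its boundary consists of the two endpoints of the edge $a_j'$ and of the only boundary circle of $U_j$ that meets $a_j'$. Let $W_j$ be the component of $N\setminus U_j$ containing this pair of pants. Then $\chi(W_j)=-1$, and the other components of $N\setminus U_j$ are annuli or M\"obius bands.

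On the source side, the sites $j$ and $j+1$ lie in a disc of $\T$ disjoint from $X\setminus\{a_j\}$. Let $d_j$ be its boundary curve. For $1\le j\le\rho-3$ this disc lifts to a one-holed Klein bottle, whose two-sided curve we call $e_j$. The curves $d_j$ and $e_j$ cross $a_j$ and no other curve of $X$. By \eqref{equiv} and the Alexander method, there is $k>0$ such that $\varphi(t_{d_j}^k)$ and $\varphi(t_{e_j}^k)$ are supported in $N\setminus U_j$ whenever the curves are defined.

\emph{Claim 1. If $1\le j\le\rho-3$, then the endpoints of $a_j'$ either both bound M\"obius bands or together bound an annulus outside $U$.}

Otherwise $W_j$ has several boundary circles, so it is $S_{0,3}$ or $N_{1,2}$. After replacing $k$ by a multiple, Lemma \ref{small} shows that $\varphi(t_{d_j}^k)$ and $\varphi(t_{e_j}^k)$ are products of twists along boundary circles of $U_j$. Only one of these circles meets $a_j'$. Hence $\varphi(t_{d_j}^{kp}t_{e_j}^{kq})$ fixes $a_j'$ for some $(p,q)\ne(0,0)$. Then $t_{d_j}^{kp}t_{e_j}^{kq}$ fixes $a_j$, contrary to Proposition \ref{multi}.

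\emph{Claim 2. The inner vertices are the endpoints of $a_1',\dots,a_{\rho-3}'$, and they all bound M\"obius bands.}

These $\rho-3$ edges form a forest in $\Gamma$, and by Claim 1 their endpoints are among the $\rho-2$ inner vertices. So they form a path through all inner vertices. This path has at least two edges. If the endpoints of one of them bounded an annulus, an adjacent edge of the path would violate Claim 1.

\emph{Claim 3. The edges $a_j'$ and $a_{j+1}'$ are adjacent for every $j$.}

By Claim 2, the components of $N\setminus U_j$ other than $W_j$ are M\"obius bands and collars of $\partial N$. So $\varphi(t_{d_j}^k)$ is supported in $W_j$. If the two edges were not adjacent, then $W_j$ and $W_{j+1}$ could be taken disjoint, and $t_{d_j}^k$ would commute with $t_{d_{j+1}}^k$. But $d_j$ crosses $d_{j+1}$.

By Claim 3 there is a homeomorphism from a regular neighborhood of $X$ onto $U$ that sends each $x$ to $x'$. It sends the circle around the $j$-th site to the common vertex of $a_{j-1}'$ and $a_j'$. By Claim 2 this vertex bounds a M\"obius band if $1\le j\le\rho-2$, and it is parallel to $\partial N$ otherwise. So the homeomorphism extends to $N$. Let $f$ be its class.

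The reflection of $\T$ in the horizontal line through the points $p_j$ lifts to a class that fixes each curve of $X$ and conjugates $t_b$ to its inverse. Composing with it if necessary, we get $t_b'=ft_bf^{-1}$. Since coherence is preserved (Lemma \ref{farey}), the same equality holds for the leaves.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{comm}}\label{Sec4}

We call an embedding \emph{normalized} if $t_x'=t_x$ for all $x\in X$. We call a curve $a\in\NN$ \emph{rigid} if $t_a'=t_a$ for \emph{every} normalized embedding. Let $\RR\supset X$ be the set of rigid curves, and let
\[
H=\{h\in\MM(N)\mid h(\RR)=\RR\}.
\]
We shall prove that $H=\MM(N)$.

\begin{lem}\label{rules}
\begin{enumerate}
\item If $h(X)$ and $h^{-1}(X)$ are contained in $\RR$, then $h\in H$.
\item Suppose that $c\in\NN$ meets some rigid curve exactly once and that $c'=c$ for every normalized embedding. Then $c$ is rigid.
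\item If $c$ is rigid and $i(c,x)\le1$ for all $x\in X$, then $t_c\in H$.
\item If $\varphi:\GG\to\MM(N)$ is normalized, then $\varphi(h)=h$ for all $h\in\GG\cap H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi$ be normalized. The embedding $g\mapsto h^{-1}\varphi(hgh^{-1})h$ of $h^{-1}\GG h$ induces the map $t\mapsto h^{-1}(hth^{-1})'h$ on twists. It is normalized because $h(X)\subset\RR$. So $(ht_ah^{-1})'=ht_ah^{-1}$ for every rigid $a$, which shows that $h(\RR)\subset\RR$. The same applies to $h^{-1}$.

(2) This holds because coherence is preserved.

(3) Let $x\in X$. If $i(c,x)=0$, then $t_c^{\pm1}(x)=x$. If $i(c,x)=1$, then $t_c^{\pm1}(x)$ meets $c$ once, so it is rigid by Lemma \ref{farey} and (2). Now apply (1).

(4) For $x\in X$ the curve $h(x)$ is rigid, so \eqref{equiv} gives $\varphi(h)t_x\varphi(h)^{-1}=ht_xh^{-1}$. By Lemma \ref{stab}, $h^{-1}\varphi(h)=1$.
\end{proof}

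\begin{lem}\label{sigma}
Every non-separating curve of $\Sigma$ is rigid. Every mapping class that permutes $\mu_1,\dots,\mu_{\rho-2}$ lies in $H$.
\end{lem}

\begin{proof}
The twists along $X$ lie in $H$ by Lemma \ref{rules}\,(3). By Theorem \ref{gen}\,(1), the group that they generate is transitive on the non-separating curves of $\Sigma$. This proves the first assertion, and the second follows from Lemma \ref{rules}\,(1).
\end{proof}

\begin{lem}\label{two}
Let $\bar c$ be a smooth non-separating circle of $\T$ that passes through exactly two blown-up points and avoids the holes. If $c$ is its lift to $N$, then $t_c\in H$.
\end{lem}

\begin{proof}
By Lemma \ref{sigma} and a change of coordinates in $\T$, we may assume that $\bar c$ passes through $p_1$ and $p_2$, misses $b$, and meets each leaf once. By Lemma \ref{rules}\,(2) and (3), it suffices to prove that $c'=c$ for every normalized embedding.

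Let $R\subset N$ be the preimage of a thin annular neighborhood of $\bar c$. It is an annulus with two crosscaps. Let $s$ be the curve of $R$ obtained by pushing $\bar c$ off $p_1$ and $p_2$ in opposite directions. By Lemma \ref{sigma}, $s$ and the two boundary curves of $R$ are rigid. The curve $c$ crosses $s$, because it meets each of $\mu_1,\mu_2$ exactly once and $s$ separates them in $R$. So $c'$ crosses $s$ and does not cross $\partial R$. Thus $c'$ lies in $R$.

By Proposition \ref{one}, $c'$ meets each of $a_m$ and $a_1$ once. These two leaves cut $R$ into two M\"obius bands, with cores $\mu_1$ and $\mu_2$, and $c'$ runs through each band in a single arc. Up to isotopy relative to its endpoints, an arc in a M\"obius band either misses the core or is the unique arc that meets it once. Since $c'$ is two-sided, its two arcs are of the same kind. If both missed the cores, $c'$ would be a non-separating curve of $\Sigma$. It would then be rigid and different from $c$, and $(c')'=c'$ would contradict injectivity. So both arcs meet the cores once, and $c'=c$.
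\end{proof}

\begin{lem}\label{klein}
Let $D\subset\T$ be a disc containing exactly two sites, both crosscaps, and let $K$ be its preimage in $N$. Then every mapping class supported in $K$ lies in $H$.
\end{lem}

\begin{proof}
The transposition of the two crosscaps lies in $H$ by Lemma \ref{sigma}. By Lemma \ref{small}\,(3), it remains to treat $t_e$, where $e$ is the two-sided curve of $K$.

Draw in $\T$ a theta graph with both vertices on $\partial D$ and avoiding the holes, as follows. Two edges lie in $D$, one through each of its blown-up points. The third edge lies outside $D$, passes through exactly one further blown-up point, and goes around the torus. This is possible since $\rho-2\ge3$. The three cycles of the graph lift to $e$ and to two curves $c_1,c_2$ as in Lemma \ref{two}.

All three lifts are two-sided, so a regular neighborhood of the lifted graph is orientable, with $\chi=-1$. The mod $2$ intersection number of $c_1$ and $e$ is $1$, because the image of $e$ bounds a disc in $\T$ and shares exactly one blown-up point with the image of $c_1$. The neighborhood is therefore a one-holed torus, in which the three cycles pairwise meet once. Hence $e=t_{c_1}^{\pm1}(c_2)$, and $t_e\in H$ by Lemma \ref{two}.
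\end{proof}

\begin{lem}\label{push}
For $1\le j\le\rho-2$, the stabilizer of $\mu_j$ is contained in $H$.
\end{lem}

\begin{proof}
Collapse $\mu_j$ to the point $p_j$, and call the resulting surface $N^*$. Pushing $p_j$ along a loop of $N^*$ and blowing it up again gives an element of $\MM(N)$. This is the crosscap pushing homomorphism, defined on $\pi_1(N^*,p_j)$; see \cite[Section 2.4]{ParSze}. By van Kampen's theorem, $\pi_1(N^*,p_j)$ is generated by the loops that miss the other crosscaps, together with one loop through each other crosscap. The pushes along the former fix all the $\mu_i$. The latter can be chosen so that each push is supported in a Klein bottle as in Lemma \ref{klein}. So all pushes lie in $H$.

Let $h$ fix $\mu_j$, let $x\in X$, and put $a=h(x)$. By Lemma \ref{rules}\,(1), it suffices to show that $a$ is rigid. Slide $x$ over the $j$-th site from each of its two sides, to get non-separating curves $x_1,x_2$ of $\Sigma$. Each of them, together with $x$, bounds a copy of $N_{1,2}$ containing $\mu_j$. We have $x_1\ne x_2$, since otherwise $N$ would be the union of these two copies and $\chi(N)$ would be $-2$.

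Let $w$ be $h(x_1)$ or $h(x_2)$. Then $a$ and $w$ bound an annulus containing $p_j$ in $N^*$. For a suitable choice of twists, the push along the core of this annulus is $t_at_w^{-1}$, which therefore lies in $H$. If $\varphi$ is normalized, Lemma \ref{rules}\,(4) gives positive integers $k,l_1,l_2$ such that
\[
t_a^k\,t_w^{-k}=\varphi(t_a^k\,t_w^{-k})=(t_a')^{l_1}(t_w')^{-l_2}.
\]
The curves $a'$ and $w'$ are distinct and disjoint, so $a'\in\{a,w\}$ by Proposition \ref{multi}. This holds for both choices of $w$, hence $a'=a$. Comparing the factors along $a$ gives $(t_a')^{l_1}=t_a^k$, and so $t_a'=t_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complement of $\mu_1\cup\mu_2$ is non-orientable. So we can view $N$ as a sphere with $n$ holes and $\rho$ crosscaps, whose cores $\nu_1,\dots,\nu_\rho$ satisfy $\nu_1=\mu_1$ and $\nu_2=\mu_2$. By Lemma \ref{push}, $H$ contains the stabilizers of $\nu_1$ and $\nu_2$. For $j\ge3$, a crosscap transposition fixes $\nu_1$ and takes $\nu_2$ to $\nu_j$, so $H$ contains the stabilizer of $\nu_j$ as well. Since $\rho\ge5$, each generator in Theorem \ref{gen}\,(2) fixes some $\nu_j$. Thus $H=\MM(N)$.

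Let $\varphi:\GG\to\MM(N)$ be an embedding, and take $f$ as in Proposition \ref{star}. The embedding $g\mapsto f^{-1}\varphi(g)f$ is normalized. By Lemma \ref{rules}\,(4) it is the identity on $\GG$. Hence $\varphi(g)=fgf^{-1}$ for all $g\in\GG$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comm}]
By Theorem \ref{main}, every isomorphism between finite index subgroups of $\MM(N)$ is a conjugation. An element that centralizes a finite index subgroup commutes with a non-trivial power of $t_x$ for each $x\in X$, and so with $t_x$ itself by Proposition \ref{multi}. It is trivial by Lemma \ref{stab}. The conjugating element is therefore unique, and both statements follow.
\end{proof}

\end{document}
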